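\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Proof}{\noindent{\bf Proof }\ }
\newcommand{\qed}{\hfill$\square$\bigskip}

\begin{document}

\title{A short proof of the Kogan--Marcus theorem\\ on permanental vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kogan and Marcus showed that the kernel of a permanental vector in
$R^3_+$ is equivalent either to a symmetric positive semidefinite matrix
or to the inverse of an $M$-matrix. We give a short, self-contained proof.
Weighting the law of a permanental vector by an exponential of one
component, with an exponent of either sign, leaves the remaining components
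permanental. Used twice, this shows that the product of two explicit affine
functions is non-negative on a half-line. The theorem follows by locating
their zeros. No eigenvalues are needed, and the signs of the entries of the
kernel do not have to be treated case by case.
\end{abstract}

\section{Introduction}\label{sec-1}

Let $\beta>0$ and let $\Ga=\{\Ga_{ij}\}$ be a real $n\times n$ matrix. A
random vector $\theta=(\theta_1,\ldots,\theta_n)$ in $R^n_+$ is called
$\beta$-permanental, with kernel $\Ga$, if for every
$(\al_1,\ldots,\al_n)\in R^n_+$
\begin{equation}\label{def}
|I+\al\Ga|>0\qquad\mbox{and}\qquad
E\exp\Big(-\sum_{i=1}^n\al_i\theta_i\Big)=|I+\al\Ga|^{-\beta}.
\end{equation}
Here $\al$ stands for the diagonal matrix with entries $\al_i$, and
$|\cdot|$ for the determinant. These distributions were studied
systematically by Vere-Jones \cite{VJ}. The basic example, with
$\beta=1/2$, is $(G_1^2/2,\ldots,G_n^2/2)$, where $G$ is a centered Gaussian
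vector with covariance $\Ga$.

Many kernels describe the same vector. Two matrices are \emph{effectively
equivalent} if they give the same polynomial $|I+\al\Ga|$, that is, if they
have the same principal minors. For instance $\Ga$ is effectively equivalent
to its transpose, and to $D\Ga D^{-1}$ for every invertible diagonal matrix
$D$. The matrices $\Ga$ and $D\Ga D^{-1}$ are called \emph{diagonally
equivalent}. A diagonal matrix with diagonal entries $\pm1$ is a
\emph{signature matrix}.

An \emph{$M$-matrix} is an invertible matrix whose off-diagonal entries are
non-positive and whose inverse has non-negative entries. Griffiths \cite{G}
and Bapat \cite{B} characterized the infinitely divisible vectors of
Gaussian squares, Bapat's criterion being in terms of $M$-matrices.
Eisenbaum and Kaspi \cite[Lemma 4.2]{EK} showed that the inverse of an
$M$-matrix is a kernel even when it is not symmetric. Thus there are two
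standard classes of kernels:
\begin{enumerate}
\item matrices diagonally equivalent to a symmetric positive semidefinite
matrix;
\item matrices whose inverse is diagonally equivalent to an $M$-matrix.
\end{enumerate}

Kogan and Marcus \cite[Theorem 1.1]{KM} proved that these two classes
account for all permanental vectors in $R^3_+$. We state their theorem in a
form that also says which class occurs. For a $3\times3$ matrix $\Ga$
define the \emph{cycle products}
\begin{equation}\label{pq}
p=\Ga_{12}\Ga_{23}\Ga_{31},\qquad q=\Ga_{21}\Ga_{32}\Ga_{13},
\end{equation}
and let $\Ga^\circ$ be the matrix obtained from $\Ga$ by replacing
$\Ga_{ij}$ by $0$ whenever $\Ga_{ji}=0$.

\begin{theorem}\label{main}
Let $\beta>0$ and let $\Ga$ be the kernel of a $\beta$-permanental vector in
$R^3_+$.
\begin{itemize}
\item[(i)] If $p=q$, then $\Ga^\circ$ is effectively equivalent to $\Ga$ and
belongs to class 1. If in addition $\Ga$ is irreducible, then
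$\Ga^\circ=\Ga$.
\item[(ii)] If $p\ne q$, then $\Ga$ belongs to class 2. More precisely,
there is a signature matrix $S$ such that $S\Ga S$ has strictly positive
entries and is the inverse of an $M$-matrix.
\end{itemize}
\end{theorem}

So every irreducible kernel is in class 1 or class 2. A reducible kernel has
$p=q=0$, and is in class 1 once some entries that do not affect (\ref{def})
are deleted. The statement in \cite{KM} has to be read with this proviso;
see Remark \ref{rem-red}. Effective equivalence is used for such kernels in
the proofs in \cite{KM}, and the need for it is pointed out by Eisenbaum
\cite[Proposition 2.3 and the comments after it]{E}. In the same paper she
uses the theorem to prove that a permanental vector of dimension greater
than three is infinitely divisible if at most one of the $3\times3$
principal submatrices of its kernel is effectively equivalent to a symmetric
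matrix. For more on existence in general dimension see Eisenbaum and
Maunoury \cite{EM}.

The only earlier proof of Theorem \ref{main} that we know is the one in
\cite{KM}, which consists of two different arguments. When the off-diagonal
entries are positive, Kogan and Marcus weight the law of $\theta$ by
$e^{-u\theta_3}$, $u\ge0$, and apply the inequality $K_{12}K_{21}\ge0$ of
Vere-Jones \cite[Proposition 3.8]{VJ} to the resulting $2\times2$ kernel
$K$. They then exclude singular kernels by a gradient estimate
\cite[Lemmas 2.5 and 5.1]{KM}. When the off-diagonal entries are negative,
they prove a necessary condition on the eigenvalues of a kernel, construct a
rescaling of a symmetric matrix that has a double eigenvalue, and compare
characteristic polynomials for each of four patterns of zeros
\cite[Lemmas 2.6, 3.1 and 4.1]{KM}.

Our proof grows out of the first of these arguments. The weighting, and the
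idea of comparing the zeros of the two off-diagonal entries of $K$, are due
to Kogan and Marcus. What we add is that $u$ may also be negative.
Exponential weighting over the whole domain of a Laplace transform is a
standard device, but here it makes the entire second argument unnecessary.
It also gives the inequality of Vere-Jones in one line, and it handles zero
entries along with all the others. The gradient estimate is replaced by an
identity for the adjugate. Apart from textbook linear algebra, the only
result we use is that a finite measure on $[0,\infty)$ is determined by its
Laplace transform on $[0,\infty)$; see \cite[Section XIII.1]{F}.

Section \ref{sec-2} contains the probabilistic part of the proof. Parts (i)
and (ii) of Theorem \ref{main} are proved in Sections \ref{sec-3} and
\ref{sec-4}.

\section{Preliminaries}\label{sec-2}

Let $\Ga$ be a kernel and $J$ a set of indices. Take $\al_i=t$ for $i\in J$
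and $\al_i=0$ otherwise, and let $t\to\infty$ in $|I+\al\Ga|>0$. This shows
that
\begin{equation}\label{minors}
\mbox{all principal minors of $\Ga$ are non-negative.}
\end{equation}
In particular $\Ga_{kk}\ge0$, so the condition $v\Ga_{kk}<1$ in the next
lemma holds for every $v\le0$. For $v\ge0$ the lemma is contained in
\cite[Lemma 2.5]{KM} and its proof.

\begin{lemma}\label{tilt}
Let $\Ga$ be the kernel of a $\beta$-permanental vector $\theta$ in $R^n_+$,
$n\ge2$. Let $1\le k\le n$ and let $v$ be a real number with $v\Ga_{kk}<1$.
Then
\begin{equation}\label{K}
K=\{\Ga_{ij}-v\Ga_{ik}\Ga_{kj}\}_{i,j\ne k}
\end{equation}
is the kernel of a $\beta$-permanental vector in $R^{n-1}_+$.
\end{lemma}

\Proof We may take $k=n$. Fix $\al_1,\ldots,\al_{n-1}\ge0$, let $\al'$ be
the diagonal matrix with these entries, and put
$W=\exp(-\sum_{i<n}\al_i\theta_i)$. As a function of $t=\al_n$ the
determinant $|I+\al\Ga|$ has the form $a+bt$, and by (\ref{def}) we have
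$a>0$, $b\ge0$ and $E(We^{-t\theta_n})=(a+bt)^{-\beta}$ for $t\ge0$.

By the uniqueness theorem, the measure $E(W;\,\theta_n\in dx)$ is therefore
$a^{-\beta}$ times the law of $(b/a)\xi$, where $\xi$ has density
proportional to $x^{\beta-1}e^{-x}$ on $(0,\infty)$. Consequently, for
\emph{every} real $t$,
\begin{equation}\label{ext}
E\big(We^{-t\theta_n}\big)=
\begin{cases}(a+bt)^{-\beta}&\mbox{if }a+bt>0,\\
\infty&\mbox{otherwise.}\end{cases}
\end{equation}

Let $u=v/(1-v\Ga_{nn})$, so that $1+u\Ga_{nn}>0$ and $v=u/(1+u\Ga_{nn})$.
The case $\al'=0$ of (\ref{ext}) gives
$Ee^{-u\theta_n}=(1+u\Ga_{nn})^{-\beta}<\infty$. Since $W\le1$, the
expectation in (\ref{ext}) is finite at $t=u$ for every $\al'$, and so
$a+bu>0$. Taking the Schur complement of the last diagonal entry of
$I+\al\Ga$, with $\al_n=u$, we get $a+bu=(1+u\Ga_{nn})\,|I+\al'K|$. Hence
\begin{equation}
|I+\al'K|>0\qquad\mbox{and}\qquad
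\frac{E(We^{-u\theta_n})}{Ee^{-u\theta_n}}=|I+\al'K|^{-\beta}.
\end{equation}
This says that $(\theta_1,\ldots,\theta_{n-1})$ is $\beta$-permanental with
kernel $K$ under the probability measure with density
$e^{-u\theta_n}/Ee^{-u\theta_n}$. \qed

From now on $\Ga$ is a $3\times3$ kernel, and $i,j,k$ denote the indices
$1,2,3$ in any order. Set
\begin{equation}\label{f}
f_{ij}(v)=\Ga_{ij}-v\Ga_{ik}\Ga_{kj}.
\end{equation}

\begin{lemma}\label{key}
We have
\begin{equation}\label{ineq}
f_{ij}(v)f_{ji}(v)\ge0\qquad\mbox{whenever }v\Ga_{kk}<1.
\end{equation}
In particular $\Ga_{ij}\Ga_{ji}\ge0$.
\end{lemma}

\Proof By Lemma \ref{tilt}, $f_{ij}(v)$ and $f_{ji}(v)$ are the off-diagonal
entries of a $2\times2$ kernel $K$. Apply Lemma \ref{tilt} to $K$, with
parameter $-w<0$. It shows that $K_{11}+wK_{12}K_{21}$ is a $1\times1$
kernel, and hence is non-negative. Letting $w\to\infty$ gives
$K_{12}K_{21}\ge0$. The last assertion is the case $v=0$. \qed

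\section{$3\times3$ matrices with equal cycle products}\label{sec-3}

This case is routine. It is the argument behind Kolmogorov's criterion for
reversibility; compare \cite[Lemma 2.3]{KM}.

\medskip
\noindent{\bf Proof of Theorem \ref{main} (i) }\ Since
$\Ga_{ij}\Ga_{ji}\ge0$, we can define a symmetric matrix $H$ by
\begin{equation}
H_{ii}=\Ga_{ii},\qquad H_{ij}=\sgn(\Ga_{ij})\,(\Ga_{ij}\Ga_{ji})^{1/2}.
\end{equation}
Both cycle products of $H$ equal $\sgn(p)(pq)^{1/2}=p=q$. The principal
minors of a $3\times3$ matrix are determined by its diagonal entries, the
products $\Ga_{ij}\Ga_{ji}$ and the cycle products. So $H$ is effectively
equivalent to $\Ga$, and by (\ref{minors}) it is positive semidefinite.

Choose $d_1,d_2,d_3>0$ so that $(d_i/d_j)^2=\Ga_{ji}/\Ga_{ij}$ for each pair
$\{i,j\}$ with $\Ga_{ij}\Ga_{ji}>0$. One or two such equations can always be
solved, and three are compatible because $p=q$. The diagonal matrix $D$ with
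these entries satisfies $D\Ga^\circ D^{-1}=H$. Thus $\Ga^\circ$ is in class
1 and is effectively equivalent to $\Ga$.

Finally, if $\Ga^\circ\ne\Ga$, then $\Ga_{ij}\ne0=\Ga_{ji}$ for some $i,j$.
Since $p=q$, both cycle products vanish, so $\Ga_{jk}\Ga_{ki}=0$. No path of
non-zero entries leads from $j$ to $i$, and $\Ga$ is reducible. \qed

\begin{remark}\label{rem-red}{\rm
One cannot write $\Ga$ for $\Ga^\circ$ in Theorem \ref{main} (i), even if
class 2 is allowed as an alternative. Let
\begin{equation}
\Ga=\begin{pmatrix}1&1&0\\0&1&1\\0&0&1\end{pmatrix},\qquad
B=\Ga^{-1}=\begin{pmatrix}1&-1&1\\0&1&-1\\0&0&1\end{pmatrix}.
\end{equation}
Then $\Ga$ is the kernel of three independent gamma variables. It is not in
class 1, because its pattern of zeros is not symmetric. It is not in class
2, because $B_{12}B_{23}/B_{13}=1$, and this ratio is invariant under
diagonal equivalence and cannot be positive for an $M$-matrix.}
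\end{remark}

\section{$3\times3$ matrices with unequal cycle products}\label{sec-4}

\noindent{\bf Proof of Theorem \ref{main} (ii) }\ We first show that
\begin{equation}\label{nozero}
f_{ij}(v)\ne0\qquad\mbox{whenever }v\Ga_{kk}<1.
\end{equation}
Indeed, at a point $v$ where $f_{ij}$ vanishes, that is, where
$v\Ga_{ik}\Ga_{kj}=\Ga_{ij}$,
\begin{equation}
(f_{ij}f_{ji})'(v)=-\Ga_{ik}\Ga_{kj}\,f_{ji}(v)
=\Ga_{ij}\Ga_{jk}\Ga_{ki}-\Ga_{ji}\Ga_{ik}\Ga_{kj}=\pm(p-q)\ne0.
\end{equation}
So $f_{ij}f_{ji}$ changes sign at $v$. By (\ref{ineq}) this cannot happen in
the open set $\{v:v\Ga_{kk}<1\}$.

Taking $v=0$ in (\ref{nozero}) shows that no off-diagonal entry of $\Ga$ is
zero. Therefore $f_{ij}$ vanishes at $v=\Ga_{ij}/(\Ga_{ik}\Ga_{kj})$, and
(\ref{nozero}) forces
\begin{equation}\label{r}
r_{ij}:=\frac{\Ga_{ij}\Ga_{kk}}{\Ga_{ik}\Ga_{kj}}\ge1 .
\end{equation}
In particular $\Ga_{kk}>0$, and $\Ga_{ij}$ has the sign of
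$\Ga_{ik}\Ga_{kj}$.

Replace $\Ga$ by $S\Ga S$, where the signature matrix $S$ is chosen to make
$\Ga_{12}$ and $\Ga_{13}$ positive. This does not change $p$, $q$ or the
$r_{ij}$. Now $\Ga_{21}$ and $\Ga_{31}$ are positive by Lemma \ref{key}, and
then $\Ga_{23}$ and $\Ga_{32}$ are positive by (\ref{r}). So all entries of
$\Ga$ are strictly positive, and the off-diagonal entries of its adjugate
$A$ satisfy
\begin{equation}\label{adj}
A_{ij}=\Ga_{ik}\Ga_{kj}-\Ga_{ij}\Ga_{kk}=\Ga_{ik}\Ga_{kj}(1-r_{ij})\le0 .
\end{equation}

It remains to show that $|\Ga|>0$. Transposing $\Ga$ if necessary, we may
assume that $p>q$. Since $r_{12}/r_{21}=r_{23}/r_{32}=p/q>1$, it follows
from (\ref{r}) that $r_{12},r_{23}>1$, that is, $A_{12},A_{23}<0$. Also
$A_{13}\le0$ by (\ref{adj}), and $A_{22}\ge0$ by (\ref{minors}). For any
$3\times3$ matrix $\Ga$ the adjugate of $A$ is $|\Ga|\,\Ga$, and the $(1,3)$
entry of this identity gives
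\begin{equation}
|\Ga|\,\Ga_{13}=A_{12}A_{23}-A_{13}A_{22}>0 .
\end{equation}
Hence $|\Ga|>0$. The matrix $\Ga^{-1}=A/|\Ga|$ has non-positive off-diagonal
entries and a positive inverse, so it is an $M$-matrix. \qed

\begin{remark}{\rm
If all off-diagonal entries of $\Ga$ are strictly negative, the zero of each
$f_{ij}$ is negative. Weights $e^{-u\theta_k}$ with $u\ge0$ only reach
$v\ge0$, so they do not detect these zeros. This is why the weighting in
\cite{KM} does not cover that case. With negative $v$ available,
(\ref{nozero}) shows at once that such a kernel must have $p=q$.}
\end{remark}

\end{document}
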